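\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\eu}{\chi_{\mathrm{top}}}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{On the optimal volume per cusp of complex hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complex hyperbolic surface of finite volume with $k$ cusps has volume at least $2\pi^{2}k/3$, and that equality forces $k=4$. The constant is optimal. The inequality was previously known for lattices whose parabolic elements are all unipotent. For those lattices we determine the largest possible number of cusps at every volume.
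\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem in hyperbolic geometry is to find how much volume a manifold needs for each of its cusps. For real hyperbolic $3$-manifolds the answer is the volume of the regular ideal tetrahedron, by a theorem of Adams \cite{Ada}. We are concerned with the same problem for manifolds covered by the unit ball $\bb^{2}\subset\cc^{2}$, with holomorphic sectional curvature $-1$.

The first lower bounds are due to Hersonsky and Paulin \cite{HP} and to Parker \cite{Par}, who estimated the volumes of disjoint cusp neighborhoods. In complex dimension two Parker's constant is $2/3$. Hwang \cite{Hwa} improved these estimates by algebro-geometric methods. All of them remain far below the value
\[
\frac{2\pi^{2}}{3}=6.57\ldots,
\]
which is the volume per cusp of a surface with four cusps constructed by Hirzebruch \cite{Hir}.

Much more is known when every parabolic element of the lattice is unipotent, so that the toroidal compactification is smooth; see \cite{DD15} and \cite{BT} for bounds in higher dimension. Under this hypothesis G.~Di Cerbo and L.~F.~Di Cerbo \cite{DD14} proved that Hirzebruch's surface has the least volume per cusp. Their proof rests on Noether's formula, in which every cusp lowers the holomorphic Euler characteristic by at least $1/12$.

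The hypothesis excludes six of the seven families of Nil $3$-manifolds as cusp cross-sections. A cusp in one of these six families can \emph{raise} the holomorphic Euler characteristic, so the argument of \cite{DD14} does not extend. Nor does the sharp bound descend from a finite cover with unipotent cusps, since the number of cusps is not multiplied by the degree of such a cover. To our knowledge, the optimal constant for arbitrary torsion free lattices has not been determined. In this paper we show that it is $2\pi^{2}/3$.

The paper is organized as follows. The results are stated in Section \ref{prelim}. In Section \ref{boundary} we describe a smooth compactification, whose boundary now contains trees of rational curves, and we contract its exceptional curves in order of increasing log canonical degree. The main point of the paper is that hyperbolicity determines the shape of the exceptional curves of small degree. Section \ref{nonneg} applies this to compactifications of nonnegative Kodaira dimension, and Section \ref{neg} to rational and ruled ones. Section \ref{end} completes the proofs and gives the examples which show sharpness. The method of combining proportionality with Noether's formula and the Enriques--Kodaira classification was used for unipotent cusps in \cite{DiC}, \cite{DD14} and \cite{DS}.

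\subsection{Preliminaries and main results}\label{prelim}

By a \emph{cusped complex hyperbolic surface} we mean a quotient $M=\bb^{2}/\Gamma$, where $\Gamma\subset\mathrm{PU}(2,1)$ is a torsion free nonuniform lattice. We do not assume that $\Gamma$ is arithmetic. We write $k$ for the number of cusps of $M$ and $e=\eu(M)$ for its Euler number. The Chern--Gauss--Bonnet formula reads
\[
\mathrm{Vol}(M)=\frac{8\pi^{2}}{3}\,e,
\]
so that $e$ is a positive integer.

\begin{main}\label{A}
Every cusped complex hyperbolic surface satisfies $k\leq 4e$, that is,
\[
\mathrm{Vol}(M)\geq\frac{2\pi^{2}}{3}\,k.
\]
The inequality is strict if $e\geq 2$, and equality is attained for $e=1$.
\end{main}

For unipotent cusps, a short argument replaces the bound $k\leq 4e$ of \cite{DD14} by one that is sharp at every volume.

\begin{main}\label{B}
If all parabolic elements of $\Gamma$ are unipotent, then $k\leq e+3$. Equality is attained for every $e\geq 1$.
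\end{main}

For the standard theory of surfaces we refer to \cite{BHPV}. A \emph{$(-m)$-curve} is a smooth rational curve of self-intersection $-m$.

\section{The boundary and the exceptional curves}\label{boundary}

\subsection{The compactification}

We first recall the classical resolution of the cusps; compare \cite{Hol98}. By \cite{Hum}, there is a normal subgroup $\Gamma'\subset\Gamma$ of finite index whose parabolic elements are unipotent. The quotient $\bb^{2}/\Gamma'$ is the complement, in a smooth projective surface $X'$, of a disjoint union $D'$ of elliptic curves of negative self-intersection \cite{AMRT}, \cite{Mok}. The divisor $K_{X'}+D'$ is nef, and proportionality gives
\[
(K_{X'}+D')^{2}=3\eu(X'\setminus D');
\]
see \cite{Mum} and \cite[Section 1.1]{DD14}. The group $\Gamma/\Gamma'$ acts on $X'$, freely off $D'$. Let $X$ be the quotient and $D$ the reduced image of $D'$. Then $K_{X'}+D'$ is the pullback of $K_{X}+D$.

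Let $Y$ be the minimal resolution of $X$. We write $K$, $\kappa$, $q$, $p_{g}$ and $\chi=1-q+p_{g}$ for its canonical class, Kodaira dimension, irregularity, geometric genus and holomorphic Euler characteristic. The boundary $\Delta=Y\setminus M$ is a negative definite reduced divisor. Its connected components $\Delta_{1},\dots,\Delta_{k}$ will also be called cusps.

Consider the stabilizer of a component of $D'$. Dividing by the elements which act on this component by translations, we obtain again an elliptic curve in a smooth surface. What remains is a cyclic group of order $1$, $2$, $3$, $4$ or $6$, acting faithfully on the curve and freely off it. If this group is trivial, then $\Delta_{i}$ is a smooth elliptic curve, and we call the cusp \emph{elliptic}.

Otherwise we call the cusp \emph{rational}. A point with stabilizer of order $m>1$ gives a singularity of type $\frac{1}{m}(1,\pm1)$. Thus $\Delta_{i}$ consists of a $(-b)$-curve, the \emph{center}, with three or four disjoint \emph{arms}, whose orders $m$ are
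\[
(2,2,2,2),\quad(3,3,3),\quad(2,4,4)\quad\text{or}\quad(2,3,6).
\]
An arm of order $m$ is of one of two kinds:
\begin{itemize}
\item a \emph{short} arm is a single $(-m)$-curve, with $m\geq 3$;
\item a \emph{long} arm is a chain of $m-1$ curves, each a $(-2)$-curve, with $m\geq2$. One end meets the center, and the other end is the \emph{tip}.
\end{itemize}
The corresponding component of $D$ has negative self-intersection, which means that
\[
b>\sum_{\text{short}}\frac1m+\sum_{\text{long}}\Big(1-\frac1m\Big).
\]
Hence $b\geq2$, and $b\geq 3$ if all arms are long. In particular $\Delta$ contains no $(-1)$-curve.

Let $B_{i}$ be the $\qq$-divisor supported on $\Delta_{i}$ with the following coefficients:
\begin{itemize}
\item $1$ on an elliptic curve or a center;
\item $1-\frac1m$ on a short arm of order $m$;
\item $\frac{m-1}{m},\frac{m-2}{m},\dots,\frac1m$ along a long arm of order $m$, ending at the tip.
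\end{itemize}
Put $B=\sum B_{i}$ and $P=K+B$. By adjunction $P$ has degree zero on every component of $\Delta$. It is therefore the pullback of $K_{X}+D$, and
\begin{equation}\label{prop}
P\ \text{is nef},\qquad P^{2}=P\cdot K=3e.
\end{equation}
Since $M$ is covered by the ball, we also have:
\begin{itemize}
\item[(H)] \emph{a smooth rational curve in $Y$ which is not contained in $\Delta$ meets $\Delta$ in at least three points.}
\end{itemize}

Let $k_{e}$ and $k_{r}$ be the numbers of elliptic and of rational cusps, and set
\[
e_{i}=\eu(\Delta_{i}),\qquad \beta_{i}=K\cdot B_{i}.
\]

\begin{lemma}\label{local}
Every cusp contains a curve $R$ with $K\cdot R>0$, and $\beta_{i}\geq 2/3$. An elliptic cusp has $e_{i}=0$ and $\beta_{i}\geq1$. A rational cusp has $e_{i}-1$ components, and
\[
e_{i}\geq5,\qquad e_{i}+\beta_{i}\geq 7.
\]
If $e_{i}=5$, it has at least two short arms.
\end{lemma}

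\begin{proof}
For an elliptic cusp $\beta_{i}=-\Delta_{i}^{2}\geq1$. A rational cusp is a tree of at least four rational curves, and
\[
\beta_{i}=b-2+\sum_{\text{short}}\frac{(m-1)(m-2)}{m}.
\]
Short arms of orders $3$, $4$, $6$ contribute $2/3$, $3/2$, $10/3$, and $b\geq3$ if there is no short arm. This gives the first assertion.

If $e_{i}=5$, there are three arms, and all those of order at least three are short. Hence $\beta_{i}\geq2$. If $e_{i}=6$, the cusp has type $(2,2,2,2)$, or type $(3,3,3)$ with two short arms, or type $(2,3,6)$ with a short arm of order six. Hence $\beta_{i}\geq 1$. If $e_{i}\geq7$ there is nothing more to prove.
\end{proof}

The next lemma adapts to $Y$ two computations from \cite{DD14}, namely Noether's formula and the lower bound for the Picard number.

\begin{lemma}\label{global}
We have
\begin{equation}\label{noether}
\sum e_{i}=12\chi-K^{2}-e,\qquad \sum\beta_{i}=3e-K^{2},
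\end{equation}
and
\begin{equation}\label{picard}
k_{e}-k_{r}\leq e-2\chi+2q-1.
\end{equation}
\end{lemma}

\begin{proof}
The first identity is Noether's formula, since $\eu(Y)=e+\sum e_{i}$. The second follows from \eqref{prop}. The divisor $\Delta$ has $k_{e}+\sum e_{i}-k_{r}$ components, and they span a negative definite lattice. Therefore
\[
k_{e}+\sum e_{i}-k_{r}+1\leq h^{1,1}(Y)=e+\sum e_{i}-2\chi+2q.\qedhere
\]
\end{proof}

\subsection{Exceptional curves of small degree}

We now run the minimal model program for $Y$ with scaling of $P$. Start from $Y_{0}=Y$, and let $P_{j}$ be the image of $P$ on $Y_{j}$; it is nef. Suppose that $K_{Y_{j}}$ is not nef. Each negative extremal ray is generated by a curve $C$ which is a $(-1)$-curve, a fiber of a $\pp^{1}$-bundle, or a line in $\pp^{2}$ \cite[Theorems 1.24 and 1.28]{KM}. The ratios
\[
\frac{P_{j}\cdot C}{-K_{Y_{j}}\cdot C}
\]
are nonnegative and have bounded denominators, so they have a minimum $t$. By the cone theorem $P_{j}+tK_{Y_{j}}$ is nef. If the minimum is attained by a $(-1)$-curve, we contract that curve to get $Y_{j+1}$ and put $d_{j+1}=t$. Otherwise we stop and put $\lambda=t$. If $K_{Y_{j}}$ is nef, we stop and put $\lambda=\infty$.

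Let $Z=Y_{s}$ be the last surface. Images of nef divisors are nef, so
\[
d_{1}\leq d_{2}\leq\dots\leq d_{s}\leq\lambda.
\]
Let $C_{j}$ and $E_{j}$ be the strict and the total transform in $Y$ of the $j$-th contracted curve. The classes $E_{j}$ are mutually orthogonal of square $-1$. Identifying divisors on $Z$ with their pullbacks, we have
\begin{equation}\label{KP}
K=K_{Z}+\sum E_{j},\qquad P=P_{s}-\sum d_{j}E_{j},\qquad d_{j}=P\cdot E_{j}.
\end{equation}
We will use two elementary facts about blow ups. First, $E_{j}\cdot R\geq0$ for every irreducible curve $R\neq C_{j}$. Second,
\begin{equation}\label{prox}
E_{j}=C_{j}+\big(\text{a sum of $-C_{j}^{2}-1$ divisors $E_{l}$ with $l<j$}\big).
\end{equation}

For every real number $t$ with $0\leq t\leq\lambda$, the divisor
\[
Q_{t}=P+tK-\sum_{d_{j}<t}(t-d_{j})E_{j}
\]
is nef. Indeed, it is the pullback of $P_{l}+tK_{Y_{l}}$, where $l$ is the number of indices with $d_{j}<t$.

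If $\kappa\geq0$, then $\lambda=\infty$ and $Z$ is the minimal model. If $\kappa=-\infty$, then $Z$ is $\pp^{2}$ or a $\pp^{1}$-bundle with fiber $F$. In this case $\lambda$ is finite, it is positive because $P$ is big, and
\begin{equation}\label{fiber}
Q_{\lambda}=P+\lambda K-\sum_{j=1}^{s}(\lambda-d_{j})E_{j}\equiv zF,\qquad z\geq0.
\end{equation}
When $Z=\pp^{2}$ the right hand side is zero, and we put $z=0$.

Put $u=\min(1,\lambda)$, and call an index $j$ \emph{light} if $d_{j}<u$. Let $g$ be the composition of the contractions with light index.

\begin{lemma}\label{chain}
Each connected component of the exceptional locus of $g$ is a chain
\[
E+R_{1}+\dots+R_{n-1},
\]
where $E$ is a $(-1)$-curve and the $R_{l}$ are $(-2)$-curves of $\Delta$. The curve $R_{1}$ is the tip of a long arm of some order $m$. The chain contains this arm, so that $n\geq m$.

The curve $E$ meets $\Delta$ in exactly two further points. These lie on components $R'$ and $R''$, possibly equal, which are not $(-2)$-curves. If $w',w''\geq 2/3$ are their coefficients in $B$, then the $n$ indices belonging to the chain all have
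\begin{equation}\label{degree}
d_{j}=P\cdot E=\frac1m+w'+w''-1.
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be a $(-2)$-curve of $\Delta$ which meets the exceptional locus of $g$. Then $g$ contracts $R$. Otherwise $P\cdot R=K\cdot R=0$ would give $Q_{u}\cdot R<0$.

Let $E\subset Y$ be a $(-1)$-curve contracted by $g$. It is not in $\Delta$, and
\[
B\cdot E=1+P\cdot E<2.
\]
By (H), it meets a component $R_{1}$ of coefficient less than $2/3$. Any such component is a $(-2)$-curve on a long arm. The exceptional locus of $g$ is negative definite, so $E\cdot R_{1}=1$. For the same reason $E$ meets no other $(-2)$-curve $R$ of $\Delta$, as $(2E+R_{1}+R)^{2}$ would be nonnegative.

All other components met by $E$ therefore have coefficient at least $2/3$, and $E\cdot(\Delta-R_{1})\leq2$. By (H) there are exactly two further points of intersection, each of multiplicity one. In particular
\[
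P\cdot E\geq\frac16+\frac43-1=\frac12 .
\]
Every $E_{j}$ contains a $(-1)$-curve and $P$ is nef. Hence $d_{j}\geq1/2$ for all light $j$.

Now let $j$ be light, so that $d_{j}<1$. Intersecting \eqref{prox} with $P$ shows that $C_{j}^{2}\geq-2$. If $C_{j}$ were a $(-2)$-curve outside $\Delta$, then (H) would give $P\cdot C_{j}=B\cdot C_{j}\geq 3/6$, and \eqref{prox} would give $d_{j}\geq1$. So $g$ contracts only $(-1)$-curves and $(-2)$-curves of $\Delta$.

Consequently, in the sequence of blow ups which gives $g$, each exceptional curve is blown up at most once, and never at a point of another one. Each connected component is thus a chain as in the statement. Its total transforms are the divisors $E+R_{1}+\dots+R_{l}$ with $0\leq l<n$, and they all have degree $P\cdot E$.

By the first paragraph, $R_{1}+\dots+R_{n-1}$ is a whole connected component of the union of the $(-2)$-curves of $\Delta$. So it contains the arm of $R_{1}$, and $R_{1}$ is an end of that arm. For $m\geq3$ the end next to the center has coefficient at least $2/3$. Hence $R_{1}$ is the tip, and \eqref{degree} follows.
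\end{proof}

Testing the nef divisors $Q_{t}$ on the curves $R'$ and $R''$ improves the bound $1/2$ obtained along the way.

\begin{proposition}\label{bounds}
The following inequalities hold for every index $j$.
\begin{enumerate}
\item[(a)] If $\kappa\geq0$, then $d_{j}\geq5/6$.
\item[(b)] If $\kappa=-\infty$, then $d_{j}\geq\min(3/4,\,2\lambda/3)$.
\item[(c)] If $\kappa=-\infty$, $\lambda<9/8$ and $z>0$, then $d_{j}>2\lambda/3$.
\end{enumerate}
\end{proposition}

\begin{proof}
All three are clear unless $j$ is light and $d_{j}<5/6$. Consider the chain to which such a $j$ belongs, with $w'\leq w''$. By \eqref{degree} we have $m\geq3$. Moreover $w'<3/4$ if $m=3$, and $w'<5/6$ if $m=4$ or $m=6$. So $R'$ is a short arm of order $\nu\in\{3,4\}$, with $\nu\leq m\leq n$.

Each of the $n$ total transforms of the chain has positive intersection with $R'$. Hence
\[
g(R')^{2}\geq n-\nu\geq0,
\]
and $R'$ is not contracted by $Y\to Z$. For $u\leq t\leq\lambda$ we get
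\begin{equation}\label{test}
0\leq Q_{t}\cdot R'\leq t(\nu-2)-n(t-d_{j}).
\end{equation}
If $\lambda=\infty$, this fails for large $t$, which proves (a).

For (b) and (c) we may assume $d_{j}<3/4$. Then \eqref{degree} leaves three possibilities:
\begin{itemize}
\item $m=3$, and both $R'$ and $R''$ are short arms of order three;
\item $m=4$ and $\nu=3$;
\item $m=6$ and $\nu\leq4$.
\end{itemize}
In each case $(\nu-2)/n\leq1/3$. Taking $t=\lambda$ in \eqref{test} gives $d_{j}\geq2\lambda/3$, which proves (b).

By \eqref{fiber}, this last inequality is strict when $z>0$ and $F\cdot R'>0$. Suppose that $z>0$ and $F\cdot R'=0$. Since $g(R')^{2}\geq0$, the curve $g(R')$ is a whole fiber and has square zero. This forces $n=\nu$ and $R''\neq R'$, so we are in the first case. The curve $g(R'')$ meets the fiber $g(R')$, and therefore $F\cdot R''>0$. Using $R''$ in place of $R'$ proves (c).
\end{proof}

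\section{The case $\kappa\geq0$}\label{nonneg}

Throughout this section $\kappa\geq0$. Put
\[
x=P\cdot K_{Z}\geq0,\qquad \Phi=6p_{g}-2K^{2}=6p_{g}-2K_{Z}^{2}+2s.
\]
By \eqref{prop} and \eqref{KP} we have $3e=x+\sum d_{j}$. Proposition \ref{bounds}(a) then gives
\begin{equation}\label{s}
0\leq s\leq\frac65\,(3e-x).
\end{equation}
We first reduce the problem to an estimate for $\Phi$.

\begin{lemma}\label{criterion}
If $\Phi\leq\frac{36}{5}(e+1)$, then $k\leq4e$, with strict inequality for $e\geq2$.
\end{lemma}

\begin{proof}
Lemma \ref{local} and \eqref{noether} give
\[
7k_{r}+k_{e}\leq\sum(e_{i}+\beta_{i})=12\chi+2e-2K^{2}.
\]
Adding three times \eqref{picard}, we obtain
\[
4k\leq5e+3+\Phi.
\]
For $e\geq3$ the right hand side is less than $16e$. For $e=1$ we get $k\leq5$, and for $e=2$ we get $k\leq8$.

If $(e,k)$ is $(1,5)$ or $(2,8)$, the two sides of \eqref{picard} have different parities. That inequality is then strict, and so $4k\leq5e+\Phi$. Since $\Phi$ is an integer, this gives $20\leq19$ or $32\leq31$, which is absurd.
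\end{proof}

If $p_{g}\leq1$, then \eqref{s} gives $\Phi\leq6+\frac{36}{5}e$, and Lemma \ref{criterion} applies. This covers in particular the case $\kappa=0$. We turn to surfaces of general type.

\begin{lemma}\label{two}
If $\kappa=2$, then $k\leq4e$, with strict inequality for $e\geq2$.
\end{lemma}

\begin{proof}
The Hodge index theorem gives $x^{2}\geq3eK_{Z}^{2}\geq3e$.

Suppose that $e=1$. Then \eqref{s} gives $s\leq1$, so $K^{2}\geq0$ and $\sum\beta_{i}\leq3$. Since every $\beta_{i}$ is at least $2/3$, we have $k\leq4$.

Suppose that $e\geq2$. Noether's inequality $K_{Z}^{2}\geq2p_{g}-4$ and \eqref{s} give
\[
\Phi\leq12+K_{Z}^{2}+2s\leq12+\frac{x^{2}}{3e}+\frac{12}{5}(3e-x).
\]
The right hand side is decreasing in $x$ on the interval $[\sqrt{3e},3e]$. Therefore
\[
\Phi\leq\frac{36}{5}e+13-\frac{12}{5}\sqrt{3e}\leq\frac{36}{5}e+13-\frac{12}{5}\sqrt6<\frac{36}{5}(e+1),
\]
and Lemma \ref{criterion} applies.
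\end{proof}

When $\kappa=1$, let $F$ be a general fiber of the elliptic fibration. If $F$ meets the boundary in few points, we count the cusps inside the fibers directly.

\begin{lemma}\label{vertical}
If $\kappa=1$ and $\Delta\cdot F\leq2$, then at most $s$ cusps are contained in fibers.
\end{lemma}

\begin{proof}
Let $G$ be a fiber of $Z$, and suppose that $Y\to Z$ involves $t$ blow ups over $G$. We show that the corresponding fiber of $Y$ contains at most $t$ cusps.

We have $P\cdot F=B\cdot F\leq2$. By Proposition \ref{bounds}(a), the multiplicities in the fiber of the exceptional $(-1)$-curves add up to at most two. Blowing up a point of multiplicity $\mu$ of the fiber produces a component of multiplicity $\mu$, and this component lies under a $(-1)$-curve of $Y$ of multiplicity at least $\mu$. So each blown up point has multiplicity at most two, and lies on at most two components.

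Call a blown up point \emph{double} if it lies on two components. If there is a double point, then the fiber of $Y$ contains only one exceptional $(-1)$-curve, so each blown up point lies on the exceptional curve of the previous one. After the first double point these curves have multiplicity two. Hence there is at most one double point.

By Lemma \ref{local}, each cusp contains a curve $R$ with $K\cdot R>0$. If $R$ comes from a component of $G$, it has passed through at least one blown up point. If $R$ is exceptional, it has passed through at least two. Now count the pairs consisting of a blown up point and a component through it. If there is no double point, there are $t$ pairs, and so at most $t$ such curves. If the double point lies on an exceptional curve, there are $t+1$ pairs, but one pair involving that curve can be discarded. Again there are at most $t$ such curves.

In the remaining case the double point is a point of $Z$ where exactly two components of $G$ meet, both of multiplicity one. By Kodaira's table \cite[Section V.7]{BHPV}, the fiber $G$ has type $I_{n}$ with $n\geq2$, or type $III$. Every cusp over $G$ is then rational, and its center contains at least three singular points of the reduced fiber. No component of $G$ has this property, and blowing up the double point does not create one. Each of the other blow ups creates at most one. So there are at most $t$ cusps in this case too.
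\end{proof}

\begin{lemma}\label{one}
If $\kappa=1$, then $k\leq4e$, with strict inequality for $e\geq2$.
\end{lemma}

\begin{proof}
We may assume that $p_{g}\geq2$. We have $K_{Z}\equiv cF$ with $c\geq p_{g}-1$, since the moving part of $|K_{Z}|$ comes from a linear system of dimension $p_{g}-1$ on the base. If $R$ is a component of $\Delta$ with $F\cdot R>0$, then
\[
K\cdot R\geq K_{Z}\cdot R\geq p_{g}-1.
\]
So $R$ either has coefficient one in $B$, or is a short arm of order at least $p_{g}+1$. With $N=\Delta\cdot F$, it follows that
\[
x=c\,B\cdot F\geq N\,\frac{p_{g}(p_{g}-1)}{p_{g}+1}\geq\frac{2N}{3}.
\]

If $N\geq3$, then \eqref{s} gives
\[
\Phi\leq6p_{g}+\frac{36}{5}e-\frac{36}{5}\cdot\frac{p_{g}(p_{g}-1)}{p_{g}+1}
=\frac{36}{5}(e+1)-\frac65\cdot\frac{(p_{g}-2)(p_{g}-3)}{p_{g}+1},
\]
and Lemma \ref{criterion} applies.

If $N\leq2$, we use that at most $N$ cusps meet $F$. Lemma \ref{vertical} and \eqref{s} give
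\[
k\leq N+s\leq N+\frac65\Big(3e-\frac{2N}{3}\Big)\leq\frac{18e+2}{5}.
\]
This equals $4$ for $e=1$, and is less than $4e$ for $e\geq2$.
\end{proof}

Together these lemmas prove the following.

\begin{proposition}\label{first}
If $\kappa\geq0$, then $k\leq4e$, with strict inequality for $e\geq2$.
\end{proposition}

\section{The case $\kappa=-\infty$}\label{neg}

Throughout this section $\kappa=-\infty$. If $Z$ is a $\pp^{1}$-bundle, then \eqref{fiber} gives
\begin{equation}\label{BF}
P\cdot F=2\lambda,\qquad B\cdot F=2\lambda+2.
\end{equation}
So the base is dominated by a rational or elliptic curve of $\Delta$. In all cases, then, $(q,\chi)$ is $(0,1)$ or $(1,0)$.

Write \eqref{fiber} as $P+\lambda K\equiv zF+\sum(\lambda-d_{j})E_{j}$. Intersecting with $P$, and squaring, we obtain
\begin{align}
\sum(\lambda-d_{j})d_{j}&\leq3e(1+\lambda),\label{linear}\\
-\lambda^{2}K^{2}&=3e(1+2\lambda)+\sum(\lambda-d_{j})^{2}.\label{square}
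\end{align}
The argument depends on the size of $\lambda$. When $\lambda$ is small, every cusp must meet the general fiber of the ruling.

\begin{lemma}\label{horizontal}
If $\lambda<9/8$, then $Z$ is a $\pp^{1}$-bundle and $z>0$. Moreover, every component $R$ of $\Delta$ with $K\cdot R>0$ satisfies $F\cdot R>0$.
\end{lemma}

\begin{proof}
By Proposition \ref{bounds}(b) we have $d_{j}\geq2\lambda/3$ for all $j$. Suppose that $z=0$, which includes the case $Z=\pp^{2}$. Then $P_{s}\equiv-\lambda K_{Z}$, so \eqref{prop} and \eqref{KP} give
\[
\sum d_{j}^{2}=\lambda^{2}K_{Z}^{2}-3e,\qquad\sum d_{j}=\lambda K_{Z}^{2}+3e.
\]
From $\sum d_{j}^{2}\geq\frac{2\lambda}{3}\sum d_{j}$ and $K_{Z}^{2}\leq9$ we get
\[
e(3+2\lambda)\leq\frac13\lambda^{2}K_{Z}^{2}\leq3\lambda^{2}.
\]
This is false for $\lambda<9/8$. Hence $z>0$, and Proposition \ref{bounds}(c) gives $d_{j}>2\lambda/3$ for all $j$.

Now suppose that $R$ lies in a fiber and $K\cdot R>0$. Then $R$ is a smooth rational curve with $R^{2}\leq-3$. If $R=C_{j}$ for some $j$, then \eqref{prox} gives $d_{j}>4\lambda/3$, contrary to $d_{j}\leq\lambda$. Otherwise $R$ is the strict transform of a fiber of $Z$. Then $F$ is numerically equivalent to the sum of $R$ and at least three of the $E_{j}$. This gives $P\cdot F>2\lambda$, contrary to \eqref{BF}.
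\end{proof}

\begin{lemma}\label{small}
If $\lambda<9/8$, then $k\leq6$. If moreover $e=1$, then $k\leq4$.
\end{lemma}

\begin{proof}
Put $h_{i}=B_{i}\cdot F$. A component of $\Delta$ with $K\cdot R>0$ has coefficient at least $2/3$. So Lemmas \ref{local} and \ref{horizontal} give $h_{i}\geq2/3$ for every $i$. Since
\[
\sum h_{i}=2\lambda+2<\frac{17}{4},
\]
we have $k\leq6$.

Suppose that $e=1$ and $k\geq5$. Then $\lambda\geq2/3$, and for every $i$
\begin{equation}\label{h}
h_{i}\leq2\lambda+2-\frac83<2.
\end{equation}
Some $h_{i}$ is less than one, so a rational curve dominates the base, which is therefore $\pp^{1}$. An elliptic cusp would have $h_{i}\geq2$, so all cusps are rational. Moreover
\[
K^{2}=8-s,\qquad s=\eu(Y)-4=\sum e_{i}-3.
\]
Equation \eqref{square} becomes
\[
\sum d_{j}(2\lambda-d_{j})=3(1+2\lambda)+8\lambda^{2}.
\]
As $2\lambda/3\leq d_{j}\leq\lambda$, each term on the left is at least $8\lambda^{2}/9$. Hence
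\[
s\leq9+\frac{27(1+2\lambda)}{8\lambda^{2}}.
\]

If $\lambda\geq1$, this gives $s\leq19$, whereas $e_{i}\geq5$ gives $s\geq22$. If $2/3\leq\lambda<1$, it gives $s\leq26$. But then $h_{i}<4/3$ by \eqref{h}, so by Lemma \ref{horizontal} no cusp has two short arms. Lemma \ref{local} gives $e_{i}\geq6$ for all $i$, whence $s\geq27$. Both cases are impossible.
\end{proof}

When $\lambda$ is large, we bound the number of rational cusps instead. The light indices give an error term, which is absorbed by the $(-2)$-curves in their chains.

\begin{lemma}\label{rational}
If $\lambda\geq9/8$, then
\begin{equation}\label{kr}
\Big(\frac92+\frac{3}{8\lambda}\Big)k_{r}<12\chi+2e+\frac{6e}{\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $k_{r}\geq1$. Insert the identity
\[
(\lambda-d)^{2}=(\lambda-1)(\lambda-d)d+\lambda(\lambda-d)(1-d)
\]
into \eqref{square} and use \eqref{linear}. Dropping the nonpositive terms, which come from the indices with $d_{j}\geq1$, we get
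\[
-K^{2}\leq3e+\frac{6e}{\lambda}+\sum_{j\ \text{light}}(1-d_{j})\Big(1-\frac{d_{j}}{\lambda}\Big).
\]
Assign each chain of Lemma \ref{chain}, together with its indices, to the rational cusp containing its $(-2)$-curves. Let $\eta_{i}$ be the part of the last sum assigned to $\Delta_{i}$. By \eqref{noether},
\[
\sum_{\Delta_{i}\ \text{rational}}(e_{i}-\eta_{i})\leq12\chi+2e+\frac{6e}{\lambda}.
\]
Put $\theta=1-\frac{3}{4\lambda}$, so that $0<\theta<1$ and $5-\frac{\theta}{2}=\frac92+\frac{3}{8\lambda}$. It suffices to show that every rational cusp satisfies
\begin{equation}\label{eta}
\eta_{i}<e_{i}-5+\frac{\theta}{2}.
\end{equation}

By Proposition \ref{bounds}(b), all $d_{j}$ are at least $3/4$. By \eqref{degree}, a chain which starts at an arm of order two has $d_{j}\geq5/6$. Distinct chains are disjoint and start at distinct long arms. The number of indices of a chain is one more than the number of its $(-2)$-curves.

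If $e_{i}=5$, there is at most one long arm, and it has order two. A chain contains at most this arm and the center, so $n\leq3$. Therefore
\[
\eta_{i}\leq3\cdot\frac16\Big(1-\frac{5}{6\lambda}\Big)<\frac{\theta}{2}.
\]

If $e_{i}\geq6$, let $\varepsilon_{i}$ be the sum of $1-d_{j}$ over the indices assigned to $\Delta_{i}$. We claim that $\varepsilon_{i}\leq e_{i}-9/2$. By Lemma \ref{local}, the number of $(-2)$-curves in $\Delta_{i}$ is at most $e_{i}-2$. There are three cases.
\begin{itemize}
\item In type $(2,2,2,2)$ we have $e_{i}=6$ and at most eight indices, each with $d_{j}\geq5/6$. So $\varepsilon_{i}\leq4/3$.
\item If there are three arms and $e_{i}=6$, at most two arms are long. There are at most six indices, so $\varepsilon_{i}\leq3/2$.
\item If $e_{i}\geq7$, there are three arms and at most $e_{i}+1$ indices. So $\varepsilon_{i}\leq(e_{i}+1)/4\leq e_{i}-9/2$.
\end{itemize}
This proves the claim. Since $\eta_{i}\leq\theta\varepsilon_{i}\leq\theta(e_{i}-5)+\theta/2$, inequality \eqref{eta} follows.
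\end{proof}

\begin{proposition}\label{second}
If $\kappa=-\infty$, then $k\leq4e$, with strict inequality for $e\geq2$.
\end{proposition}

\begin{proof}
By Lemma \ref{small} we may assume that $\lambda\geq9/8$. Since $\chi\leq1$, the upper bound for $k_{r}$ in \eqref{kr} is a decreasing function of $\lambda$. Evaluating it at $9/8$, $3/2$ and $2$ gives
\begin{align}
k_{r}&<\frac{72\chi+44e}{29},\label{k1}\\
k_{r}&<\frac{48\chi+24e}{19}\quad\text{if }\lambda\geq\frac32,\label{k2}\\
k_{r}&<\frac{192\chi+80e}{75}\quad\text{if }\lambda\geq2.\label{k3}
\end{align}

Suppose first that $(q,\chi)=(0,1)$. Then \eqref{picard} reads
\[
k\leq e+2k_{r}-3.
\]
We also have $k_{e}\leq\lambda+1$. For a $\pp^{1}$-bundle this follows from \eqref{BF}, because an elliptic curve has degree at least two over the base $\pp^{1}$. For $Z=\pp^{2}$ it holds because $B$ has degree $3\lambda+3$ on a general line, while an elliptic curve has degree at least three.
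\begin{itemize}
\item If $e=1$, then $k_{r}\leq3$ by \eqref{k1}, and so $k\leq4$.
\item If $e\geq2$ and $\lambda<2$, then $k_{e}\leq2$, and $k<2+(72+44e)/29<4e$.
\item If $e=2$ and $\lambda\geq2$, then $k_{r}\leq4$ by \eqref{k3}, and so $k\leq7$.
\item If $e\geq3$ and $\lambda\geq2$, then \eqref{k3} gives $k<(235e+159)/75<4e$.
\end{itemize}

Suppose now that $(q,\chi)=(1,0)$. Then \eqref{picard} reads
\[
k\leq e+2k_{r}+1.
\]
No elliptic curve lies in a fiber of the ruling, so $k_{e}\leq2\lambda+2$ by \eqref{BF}.
\begin{itemize}
\item If $e=1$, then $k_{r}\leq1$ by \eqref{k1}, and so $k\leq4$.
\item If $e\geq2$ and $\lambda<3/2$, then $k_{e}\leq4$, and $k<4+44e/29<4e$.
\item If $e=2$ and $\lambda\geq3/2$, then $k_{r}\leq2$ by \eqref{k2}, and so $k\leq7$.
\item If $e\geq3$ and $\lambda\geq3/2$, then \eqref{k2} gives $k<(67e+19)/19<4e$.
\end{itemize}
This covers all cases.
\end{proof}

\section{Proofs of the main theorems and final remarks}\label{end}

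The examples we need come from Hirzebruch's surface. Let $\zeta=\exp(\pi i/3)$, $\Lambda=\zz[\zeta]$ and $T=\cc/\Lambda$. In $T\times T$, with coordinates $(v,w)$, the four elliptic curves
\begin{equation}\label{curves}
v=0,\qquad w=0,\qquad w=v,\qquad w=\zeta v
\end{equation}
meet only at the origin. Blow up the origin and remove their strict transforms. The result $M_{0}$ is a complex hyperbolic surface with unipotent cusps, with $e=1$ and $k=4$; see \cite{Hir}, \cite{Hol86} and \cite[Section 4]{DiC}.

\begin{proof}[Proof of Theorem \ref{A}]
Propositions \ref{first} and \ref{second} give the inequality, and its strictness for $e\geq2$. The surface $M_{0}$ attains equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Here $k_{r}=0$ and $\eu(Y)=e$. Suppose that $Y$ has no fibration over a curve of genus at least two. The Castelnuovo--de Franchis theorem \cite[Section IV.5]{BHPV} gives $p_{g}\geq2q-3$, that is, $\chi\geq q-2$. Then \eqref{picard} gives $k\leq e+3$.

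Suppose instead that $Y$ has a fibration with connected fibers over a curve $C$ of genus at least two. All cusps lie in fibers. The general fiber $F$ is thus a compact curve in $M$, and has genus at least two. For any fiber $G$ we have $b_{1}(G)\leq b_{1}(F)$; see \cite[Section III.11]{BHPV}. If $G$ has $c$ components, it follows that $\eu(G)-\eu(F)\geq c-1$. At most $c-1$ of these components belong to $\Delta$, since $\Delta$ is negative definite. Therefore
\[
e=\eu(C)\eu(F)+\sum_{G}\big(\eu(G)-\eu(F)\big)\geq4+k.
\]

For sharpness we use the covers which Stover \cite[Section 3]{Sto} considered in prime power degree. Let $T'\to T$ be an isogeny of degree $n$. The map $T'\times T\to T\times T$ induces a connected covering of $M_{0}$ of degree $n$. The first curve of \eqref{curves} has $n$ preimages. The preimage of each of the other three is a graph over $T'$, hence connected. So this cover has $e=n$ and $k=n+3$.
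\end{proof}

The constant in Theorem \ref{A} remains optimal if one considers only surfaces with a rational cusp. To see this, put $\omega=\zeta^{2}$ and take $T'=\cc/(1-\omega)\Lambda$ in the last construction, so that $n=3$. The automorphism
\[
\varphi(v,w)=(\omega v+1,\ \omega w)
\]
of $T'\times T$ has order three. It covers multiplication by $\omega$ on $T\times T$, so it acts on the triple cover of $M_{0}$.

A fixed point of $\varphi$ maps to a fixed point $(v,w)$ of $\omega$ with $v\neq0$. The fixed points of $\omega$ in $T$ form a group of order three, on which $\zeta$ acts as $-1$. Hence $w$ equals $0$, $v$ or $\zeta v$, and the fixed point lies on the boundary. Thus $\varphi$ acts freely on the triple cover. It permutes the three cusps over $v=0$ and rotates each of the other three. The quotient has $e=1$, with one elliptic and three rational cusps.

We do not know whether the bound $k\leq e+3$ of Theorem \ref{B} continues to hold in the presence of rational cusps. Theorem \ref{A} shows that it does when $e=1$.

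\end{document}
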